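\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TA}{\mathrm{T}_A}
\newcommand{\Lm}{\Lambda^*}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ah}{\mathcal{A}_\hbar}
\newcommand{\ph}{\pi_\hbar}
\newcommand{\rh}{\rho_\hbar}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\EProof}{\hfill$\blacksquare$}
\begin{document}

\title{\bf\small AN ELEMENTARY PROOF OF THE KURLBERG-RUDNICK RATE CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract.\enspace We give a short, self-contained proof of the theorem of
Gurevich and Hadani on the rate of \emph{Hecke quantum unique ergodicity} for
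the two dimensional torus, with the constant $2$. Neither Deligne's nor Weil's
estimates are quoted. The deepest tool is B\'ezout's theorem for plane curves.

\medskip
R\'esum\'e.\enspace On donne une preuve courte et autonome du th\'eor\`eme de
Gurevich et Hadani sur la vitesse d'\'equidistribution des \'etats de Hecke du
tore de dimension deux. Les estimations de Deligne et de Weil ne sont pas
invoqu\'ees; l'outil le plus profond est le th\'eor\`eme de B\'ezout.
\end{quote}

\section{Introduction}

\textbf{The model.} Hannay and Berry \cite{HB} attached to a hyperbolic matrix
$A\in\mathrm{SL}_2(\Z)$ a quantum system with Planck constant $\hbar=1/p$. We
take $p$ to be an odd prime. The system then has a commutative group of
symmetries, the centralizer of $A$ modulo $p$, whose eigenvectors are called
Hecke eigenvectors.

\head{The rate conjecture.} Kurlberg and Rudnick \cite{KR} showed that Hecke
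eigenvectors equidistribute at the rate $p^{-1/4+o(1)}$, and they predicted the
rate $p^{-1/2}$ (see \cite{R}, and cf.\ \cite{DGI} for split primes). Gurevich
and Hadani \cite{GH} proved this by realizing the Weil representation as an
$\ell$-adic sheaf and applying Deligne's theorem on weights.

\head{Later proofs.} The simplest route known to us is that of Kelmer \cite{K}
and of Kurlberg, Rosenzweig and Rudnick \cite{KRR}. The structure of the Weil
representation is used to write the matrix elements as exponential sums in one
variable. Split and inert primes are then treated separately. In the inert case
the sum is expressed, following Li \cite{L}, through an id\`ele class
character, and is estimated by class field theory and the Riemann hypothesis
for curves.

\head{The present proof.} We reach the same sum from the Egorov identity and
one Gauss sum, with no model of the Weil representation and no knowledge of its
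character. We then estimate the sum from scratch, for split and inert primes at
once, by constructing one auxiliary polynomial on the plane curve
\[
z^{d}(w^p-w+\theta)=w^p-w-\theta,\qquad d=p\pm1 .
\]
Sheaves, class field theory, the Riemann-Roch theorem and functional equations
do not enter. The outcome is a bound for an operator norm, so it applies to
every state, including those in the two dimensional Hecke eigenspace.

\subsection*{Credits}
The formula in Lemma \ref{trace} is known (see \cite{Ge,GH,K,KRR}). In the
proof of Lemma \ref{sum}, Step 1 is the classical device of $L$-functions on
$\Fp[X]$ (see \cite{W,Sc}), and Steps 2 and 3 adapt Bombieri's version
\cite{B} of Stepanov's method \cite{St}. B\'ezout's theorem is used in this
method also in \cite{T}. Stepanov proofs for mixed sums with characters of the
ground field, which cover the split case, are in \cite{Sc,CP}. Our contribution
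is to cut these ideas down to one short argument that is uniform in $p$.

\section{Classical Torus}

Let $\T=\mathbb{R}^2/\Z^2$, with its symplectic form $\omega$ of total area
$1$. The characters of $\T$ form a lattice $\Lm\simeq\Z^2$, which carries a
unimodular symplectic form, also written $\omega$, and an action of
$\Gamma=\mathrm{SL}_2(\Z)$. A trigonometric polynomial is a finite sum
$f=\sum_\xi\hat f(\xi)\,\xi$. We have $\int_\T f\omega=\hat f(0)$, and we put
$f^B=\sum_\xi\hat f(\xi)\,B\xi$ for $B\in\Gamma$.

\head{The classical system.} A hyperbolic element $A\in\Gamma$ is fixed
throughout, and $\Delta:=(\Tr A)^2-4>0$. The eigenvalues of $A$ are irrational,
so $\omega(\xi,A\xi)\neq0$ for every nonzero $\xi\in\Lm$.

\section{Quantum Torus}

\textbf{The quantum system.} Let $\hbar=1/p$ and
$\Gamma_p=\mathrm{SL}_2(\Fp)$. Let $\Ah$ be the space of trigonometric
polynomials with the deformed product. The objects of the conjecture are an
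irreducible representation $\ph$ of $\Ah$ on a finite dimensional Hilbert space
$\Hh$, with all $\ph(\xi)$ unitary, and a unitary representation $\rh$ of
$\Gamma_p$ on $\Hh$, such that
\[
\ph(\xi+\eta)=e^{\pi i\hbar\,\omega(\xi,\eta)}\ph(\xi)\ph(\eta),\qquad
\rh(B)\ph(f)\rh(B)^{-1}=\ph(f^B).
\]
The second relation is the Egorov identity. We use only these defining
properties.

\head{Normalization.} Put $W(\xi)=\ph(\xi)$ for $\xi\in2\Lm$, and
$W(\xi)=-\ph(\xi)$ otherwise. The signs attached to $\xi$, $\eta$ and
$\xi+\eta$ have product $(-1)^{\omega(\xi,\eta)}$. Hence, with the nontrivial
character $\psi(x)=e^{\pi i(p-1)x/p}$ of $\Fp$,
\begin{equation}\label{heis}
W(\xi)W(\eta)=\psi(\omega(\xi,\eta))\,W(\xi+\eta),\qquad
\rh(B)W(\xi)=W(B\xi)\rh(B).
\end{equation}
By Schur's lemma $\xi\mapsto W(p\xi)$ is a $\Gamma$-invariant character of
$\Lm$. It is trivial, since the vectors $B\xi-\xi$ generate $\Lm$. So $W$ is a
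function on $V=\Lm/p\Lm$.

If $\xi\neq0$ in $V$, conjugation by a suitable $W(\eta)$ multiplies $W(\xi)$
by a scalar other than $1$, so $\Tr W(\xi)=0$. The $p^2$ operators $W(\xi)$ are
therefore orthogonal for the Hilbert-Schmidt product. They span
$\mathrm{End}(\Hh)$ by irreducibility. Thus $\dim\Hh=p$, and for all operators
$X,Y$,
\begin{equation}\label{parseval}
\Tr(XY)=\frac1p\sum_{\eta\in V}\Tr(XW(\eta))\,\Tr(YW(-\eta)).
\end{equation}

\section{Hecke Quantum Unique Ergodicity}

The \emph{Hecke torus} $\TA$ consists of the elements of $\Gamma_p$ that
commute with $A$. Here is the main theorem of \cite{GH}, with the average
normalized to have total mass $1$.

\begin{theorem}[Rate of equidistribution]\label{main}
For every odd prime $p$, every $f\in\Ah$ and every unit vector $v\in\Hh$,
\[
\Bigl|\frac1{|\TA|}\sum_{B\in\TA}\langle v|\ph(f^B)v\rangle-\int_\T f\omega\Bigr|
\le\frac{C_f}{\sqrt p},
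\]
where $C_f=\sum_{\xi\ne0}|\hat f(\xi)|\max\{9,\Delta,|\omega(\xi,A\xi)|\}^{1/2}$.
\end{theorem}

The constant $C_f$ is finite for every smooth $f$, so the estimate extends to
$C^\infty(\T)$.

\section{Proof of Hecke Quantum Unique Ergodicity}

We prove the following sharper statement. Part (a) is the restated form of the
theorem in \cite{GH}.

\begin{theorem}[Sharp form]\label{sharp}
Let $\xi\in\Lm$ and let $p$ be an odd prime not dividing
$\Delta\cdot\omega(\xi,A\xi)$. Then:
\begin{enumerate}
\item[(a)] $\bigl|\sum_{B\in\TA}\Tr(\rh(B)\ph(\xi))\chi(B)\bigr|\le2\sqrt p$
for every character $\chi$ of $\TA$;
\item[(b)] the operator $\sum_{B\in\TA}\ph(B\xi)$ has norm at most $2\sqrt p$.
\end{enumerate}
\end{theorem}

The hypothesis says that $\TA$ is a torus and that $\xi$ modulo $p$ lies on no
eigenline of $A$. It is used tacitly in \cite{GH}, and it cannot be dropped
(see the remarks at the end).

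Theorem \ref{main} follows. By linearity we may take $f=\xi\neq0$. If $p$
satisfies the hypothesis, then $|\TA|\ge p-1$, as we are about to see, and (b)
bounds the average by $2\sqrt p/(p-1)\le3/\sqrt p$. Otherwise
$p\le\max\{\Delta,|\omega(\xi,A\xi)|\}$, and the trivial bound $1$ is enough.

\head{A coordinate on the Hecke torus.} From now on $p\nmid\Delta$, and
matrices and vectors are taken modulo $p$. Let $k$ be an algebraic closure of
$\Fp$ and choose $\theta\in k$ with $\theta^2=\Delta$. Put
\[
\ep=\Bigl(\frac{\Delta}{p}\Bigr),\qquad d=p-\ep,\qquad
y(x)=\frac{x-\theta}{x+\theta},
\]
so that $\theta^p=\ep\theta$. The matrix $J=A-A^{-1}=2A-\Tr A$ has trace $0$
and square $\Delta$. It is not scalar, so $\TA$ is the conic
$\{a+bJ: a^2-\Delta b^2=1\}$. The usual parametrization of this conic, by
$t=\Delta b/(1-a)$, lists the elements other than $1$ as
\[
B_t=(t-J)(t+J)^{-1},\qquad t\in\Fp,\quad t^2\ne\Delta .
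\]
Thus $|\TA|=d$, $B_t^{-1}=B_{-t}$, and $1-B_t=2J(t+J)^{-1}$ is invertible. The
eigenvalue $a+b\theta$ therefore embeds $\TA$ in $k^*$. This identifies $\TA$
with the group $\mu_d$ of $d$-th roots of unity, and $B_t$ with $y(t)$.

\head{The trace function.} For $\eta\in V$ put
$Q(\eta)=\omega(\eta,J\eta)/(2\Delta)=\omega(\eta,A\eta)/\Delta$.

\begin{lemma}[Trace Lemma]\label{trace}
There is a character $\nu$ of $\TA$ such that, for all $B_t$ and all
$\eta\in V$,
\[
\Tr(\rh(B_t)W(\eta))=\ep\,\nu(B_t)\,\psi(tQ(\eta)).
\]
\end{lemma}

\noindent\textbf{Proof.} Write $\gamma(B)=\Tr\rh(B)$. The vector
$\zeta=\frac12(1+tJ^{-1})\eta$ satisfies $\zeta-B_t\zeta=\eta$, and so
$\omega(\zeta,B_t\zeta)=\omega(\eta,\zeta)=tQ(\eta)$. Take traces in the
identity $\rh(B_t)=W(-B_t\zeta)\rh(B_t)W(\zeta)$ and use (\ref{heis}). This
gives
\[
\Tr(\rh(B_t)W(\eta))=\gamma(B_t)\,\psi(tQ(\eta)).
\]
Now (\ref{parseval}) yields
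\[
\gamma(B_sB_t)=\gamma(B_s)\gamma(B_t)\cdot\frac1p\sum_{\eta\in V}\psi((s+t)Q(\eta)).
\]
In a basis of the form $\eta_0,J\eta_0$, the form $Q$ is a nonzero multiple of
$a^2-\Delta b^2$. If $s+t\ne0$, the last sum is a product of two quadratic
Gauss sums and equals $\ep p$, so $\gamma(B_sB_t)=\ep\gamma(B_s)\gamma(B_t)$.
If $s+t=0$, then $\gamma(B_sB_t)=p$ and the sum is $p^2$, so
$\gamma(B_s)\gamma(B_t)=1$. Hence $\nu(1)=1$, $\nu(B_t)=\ep\gamma(B_t)$ defines
a character.\EProof

\head{The exponential sum.} The arithmetic content of the theorem is the next
lemma, which is proved below.

\begin{lemma}[Square Root Lemma]\label{sum}
For every $c\in\Fp^*$ and every character $\chi$ of $\mu_d$, the sum
\[
S(\chi)=\sum_{t\in\Fp,\ t^2\neq\Delta}\chi(y(t))\,\psi(ct)
\]
satisfies $|S(\chi)|\le2\sqrt p$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{sharp}.} Take $c=Q(\xi)\ne0$. We may
replace $\ph$ by $W$, which changes only an overall sign. As $\Tr W(\xi)=0$,
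the sum in (a) equals $\ep S(\chi\nu)$ by Lemma \ref{trace}. This proves (a).

The operator $M=\sum_BW(B\xi)=\sum_B\rh(B)W(\xi)\rh(B)^{-1}$ commutes with
$\rh(\TA)$. So it is the orthogonal sum of its restrictions $M_\chi$ to the
eigenspaces $\Hh_\chi$. Lemma \ref{trace} and the formula
$d^{-1}\sum_B\bar\chi(B)\rh(B)$ for the projection onto $\Hh_\chi$ give
\[
\dim\Hh_\chi=1+\ep\,\delta_{\chi,\nu},\qquad \Tr M_\chi=\ep S(\bar\chi\nu).
\]
This bounds every block except $M_\nu$ when $\ep=1$. For that block we use
the Hilbert-Schmidt norm. The $d=p-1$ vectors $B\xi$ are distinct, so
$\Tr(MM^*)=pd$. Also $\sum_\chi|S(\chi)|^2=d(d-1)$ by orthogonality, and
$|S(1)|=|\psi(c\theta)+\psi(-c\theta)|\le2$. Therefore
\[
\|M_\nu\|^2\le pd-\sum_{\chi\ne1}|S(\chi)|^2\le pd-d(d-1)+4=2p+2\le4p ,
\]
which proves (b).\EProof

\head{Proof of the Square Root Lemma. Step 1.} \emph{The sum is governed by
two numbers.} For a monic $h\in\Fp[X]$ let $\tau(h)$ be the sum of its roots,
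with multiplicity. If $h$ is prime to $X^2-\Delta$, then $h(\theta)/h(-\theta)$
lies in $\mu_d$, because its $p$-th power equals its $\ep$-th power. In this
case put
\[
\lambda(h)=\chi\bigl(h(\theta)/h(-\theta)\bigr)\,\psi(c\,\tau(h)),
\]
and otherwise put $\lambda(h)=0$. The function $\lambda$ is completely
multiplicative, and its sum over the polynomials $X-t$ is $S(\chi)$. For
$n\ge3$, adding $X^{n-3}(X^2-\Delta)$ permutes the monic polynomials of degree
$n$ and multiplies $\lambda$ by $\psi(-c)\neq1$. So the sum of $\lambda$ over
these polynomials vanishes. With $g$ running over the monic irreducible
polynomials, we obtain
\[
\prod_g\bigl(1-\lambda(g)U^{\deg g}\bigr)^{-1}=\sum_h\lambda(h)U^{\deg h}
=(1-\alpha U)(1-\beta U)
\]
for some complex numbers $\alpha,\beta$ with $\alpha+\beta=-S(\chi)$. The
logarithmic derivative gives
\begin{equation}\label{power}
-(\alpha^n+\beta^n)=\sum_{\deg g\mid n}\deg g\cdot\lambda(g)^{n/\deg g}
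=\sum_{x\in\mathbb{F}_{p^n}}\lambda(h_x),
\end{equation}
where $h_x=\prod_{i=0}^{n-1}(X-x^{p^i})$.

It suffices to prove that $\alpha^n+\beta^n=O(p^{n/2})$ as $n\to\infty$ through
even values, with $p$ fixed. Indeed, the power series of
$(1-\alpha^2U)^{-1}+(1-\beta^2U)^{-1}$ then converges for $|U|<1/p$, which
forces $|\alpha|,|\beta|\le\sqrt p$.

\head{Step 2.} \emph{Reduction to counting fixed points.} Let $n$ be large and
even. Put $r=p^{n/2}$, $q=r^2$ and $e=p+d$, and note that $\theta\in\Fq$. For
$x\in\Fq\setminus\{\pm\theta\}$ we have $y(x^p)=y(x)^{\ep p}$. Summing a
geometric series in the exponent, we get
\[
h_x(\theta)/h_x(-\theta)=\prod_{i=0}^{n-1}y(x^{p^i})=y(x)^{\ep(q-1)/d}.
\]
For $(b,u)\in\Fp\times\mu_d$ let $N(b,u)$ be the number of such $x$ with
$\sum_{i<n}x^{p^i}=b$ and $y(x)^{(q-1)/d}=u$. We claim that
\begin{equation}\label{count}
N(b,u)\le K:=\frac{q+(e^2+1)r}{pd}.
\end{equation}
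This one-sided bound is enough. Since $\sum_b\psi(cb)=0$ and
$\sum_{b,u}N(b,u)=q-2$, formula (\ref{power}) and the claim give
\[
|\alpha^n+\beta^n|=\Bigl|\sum_{b,u}\bigl(K-N(b,u)\bigr)\psi(cb)\chi(u)^{\ep}\Bigr|
\le pdK-(q-2)=(e^2+1)r+2 .
\]

To prove the claim, consider the curve of degree $e$ in $k^2$
\[
C:\quad z^d(w^p-w+\theta)=w^p-w-\theta .
\]
The polynomials $w^p-w\pm\theta$ are coprime and have simple roots, so the
equation is irreducible over $k$ by Eisenstein's criterion. The map
\[
\phi(w,z)=(w^q-b,\ z^q/u)
\]
is a bijection of $C$, being the $q$-th power map followed by an automorphism.
Each $x$ counted by $N(b,u)$ gives $pd$ points of $C$, namely the solutions of
$w^p-w=x$, $z^d=y(x)$. These satisfy $w^q-w=b$ and $z^{q-1}=u$, so $\phi$ fixes
them. It remains to show that $\phi$ has at most $q+(e^2+1)r$ fixed points on
$C$.

\head{Step 3.} \emph{The auxiliary polynomial.} Let $R_j$ be the $k$-space of
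functions on $C$ given by polynomials of degree at most $j$. For $j\ge e$,
\[
\dim R_j=\binom{j+2}{2}-\binom{j-e+2}{2}=ej-\kappa,\qquad\kappa=\frac{e(e-3)}2 .
\]
Fix a smooth point $P_0$ of $C$. By B\'ezout's theorem \cite[Ch.~5]{F}, a
nonzero element of $R_j$ has at most $ej$ zeros on $C$, and its order of
vanishing at $P_0$ is at most $ej$.

Choose $l$ with $el<r\le el+e$, and put $m=l+e$. For large $n$,
\begin{equation}\label{dim}
\dim R_l\cdot\dim R_m-\dim R_{lr+m}\ \ge\ (2e-1)\,el-(\kappa+1)(e^2-\kappa)\ >\ 0 .
\end{equation}
By Gaussian elimination, $R_l$ has a basis $(s_i)$ whose orders at $P_0$ are
distinct. These orders lie in $[0,r)$. By (\ref{dim}) there are $g_i\in R_m$,
not all zero, with
\[
\sum_is_i^{\,r}g_i=0\quad\text{on }C .
\]
Each $g_i\circ\phi$ is a polynomial of degree at most $m$ in $w^q$ and $z^q$,
so it equals $f_i^{\,q}$ for some $f_i\in R_m$. The $f_i$ are not all zero,
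because $\phi$ is onto. Put
\[
\Phi=\sum_is_if_i^{\,r}\in R_{l+rm}.
\]
The nonzero terms of this sum have orders at $P_0$ that are distinct modulo
$r$, so $\Phi\neq0$. On the other hand, if $\phi(P)=P$, then
\[
\Phi(P)^r=\sum_is_i(P)^rf_i(P)^q=\sum_is_i(P)^rg_i(P)=0 .
\]
So $\phi$ has at most $e(l+rm)\le r+r(r+e^2)=q+(e^2+1)r$ fixed points. This
proves (\ref{count}), and with it Lemma \ref{sum} and both theorems.\EProof

\head{Remarks.} (1) If $p\nmid\Delta$ and $\xi$ is an eigenvector of $A$
modulo $p$, then $Q(\xi)=0$. By Lemma \ref{trace} the sum in Theorem
\ref{sharp}(a) then has modulus $p-2$ for $\chi=\bar\nu$. So some primes must
be excluded there, although none is excluded in Theorem \ref{main}.

(2) For the quadratic character $\chi$ one has
$\chi(y(t))=\bigl(\frac{t^2-\Delta}{p}\bigr)$, and $S(\chi)$ is the Kloosterman
sum $\sum_{a\in\Fp^*}\psi(c(a+\Delta/a)/2)$. Thus Theorem \ref{sharp}(a)
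contains Weil's bound for these sums, and every proof of it must either quote
or establish an estimate of that strength.

\end{document}
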